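\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{The}{Theorem}
\newtheorem{oldtheorem}{Theorem}
\renewcommand{\theoldtheorem}{\Alph{oldtheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}

\def\GL{\operatorname{GL}}
\def\St{\operatorname{St}}
\def\K{\operatorname{K}}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\map{\longrightarrow}

\title[universal relations among elementary commutators]
{elementary commutators:\\ the complete list of universal relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vavilov and Zhang found a number of congruences among the elementary
commutators $[t_{ij}(a),t_{ji}(b)]$, and of inclusions among the groups
$[E(n,A),E(n,B)]$, that hold over every associative ring. We prove that
there are no others. For a free associative ring and arbitrary monomial
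ideals we compute the quotient $[E(n,A),E(n,B)]/E(n,R,AB+BA)$, including
its torsion, for all $n\ge3$. This answers their presentation problem
in the universal case. We then decide, for $n\ge4$, which inclusions
between iterated joins and commutators of elementary subgroups hold over
all rings. The criterion is connectivity of a chord diagram. Over
commutative rings it is membership in a lattice.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to show that the commutator calculus of
elementary subgroups, developed over arbitrary rings by Vavilov and Zhang
\cite{VZ1,VZ2,VZ3,VZ4}, is complete.

Throughout, rings are associative with $1$, ideals are two-sided, and
$n\ge3$. For an ideal $A$ of a ring $R$, the group $E(n,A)$ is generated by
the transvections $t_{ij}(a)=e+ae_{ij}$, where $i\ne j$ and $a\in A$. Its
normal closure in $E(n,R)$ is $E(n,R,A)$, and $\GL(n,R,A)$ is the principal
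congruence subgroup. We write
$$ A\circ B=AB+BA,\qquad y_{ij}(a,b)=[t_{ij}(a),t_{ji}(b)], $$
where $[x,y]=xyx^{-1}y^{-1}$.

Mason and Stothers \cite{MS} discovered that the mutual commutator of two
relative elementary subgroups can be larger than the elementary subgroup of
the product level. See \cite{HVZ} for the later history. The difference
between the two groups is described by the main result of \cite{VZ1}.

\begin{oldtheorem}
For any ideals $A,B$ of any ring $R$, and $n\ge3$, one has
$$ [E(n,A),E(n,B)]=[E(n,R,A),E(n,R,B)]\le\GL(n,R,A\circ B). $$
This group is generated by $E(n,R,A\circ B)$ and the elements $y_{12}(a,b)$,
where $a\in A$, $b\in B$.
\end{oldtheorem}

Two further laws were found in \cite{VZ2} and \cite{VZ3}, respectively.

\begin{oldtheorem}
For any ideals $A,B,C,D$ of any ring, and $n\ge4$, one has
$$ \big[[E(n,A),E(n,B)],[E(n,C),E(n,D)]\big]=[E(n,A\circ B),E(n,C\circ D)]. $$
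\end{oldtheorem}

\begin{oldtheorem}
For any ideals $A,B,C$ of any ring, and $n\ge3$, one has
$$ [E(n,AB),E(n,C)]\le[E(n,BC),E(n,A)]\cdot[E(n,CA),E(n,B)]. $$
\end{oldtheorem}

Theorem~C comes from a congruence of Hall--Witt type among three
elementary commutators. In \cite[\S3]{VZ1} the authors propose to find all
congruences among elementary commutators, and their Problem~1 asks for a
presentation of the mixed commutator subgroup modulo $E(n,R,A\circ B)$.
A congruence holds identically in all rings exactly when it holds in a
free ring, and there we give the complete answer.

Let $F=\Z\langle X\rangle$ be the free ring on a set $X$. An ideal of $F$ is
\emph{monomial} if it is generated by words in $X$. The empty word is allowed.

\begin{The}
Let $I$ be a monomial ideal of $F$, and $n\ge3$. For words $u,v$ with
$uv,vu\in I$, let $\eta(u,v)$ be the class of $y_{12}(u,v)$ in
$E(n,F)/E(n,F,I)$. These classes generate a central subgroup $Y(n,I)$.
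As an abelian group, it has the following defining relations:
\begin{alignat}{2}
&\eta(u,v)=0,&&\text{if } u\in I,\label{r1}\\
&\eta(uv,w)+\eta(vw,u)+\eta(wu,v)=0,\qquad&&\text{if } uvw,\,vwu,\,wuv\in I.
\label{r2}
\end{alignat}
\end{The}

The group can be written down explicitly. A \emph{necklace} $\omega$ is a
nonempty word written around an oriented circle. Let $k(\omega)$ be the
order of its group of rotational symmetries. A gap between consecutive
letters is \emph{null} if the word read once around the circle from this
gap lies in $I$. The null gaps, if there are any, cut $\omega$ into
\emph{blocks}. A block is \emph{essential} if the word on the complementary
arc does not lie in $I$. Let $S(\omega)$ be the set of orbits of essential
blocks under the rotational symmetries, and put
$$ \Gamma_\omega=\Z^{S(\omega)}\big/\,\Z\cdot\big(k(\omega),\ldots,k(\omega)\big). $$
Thus $\Gamma_\omega\cong\Z^{|S(\omega)|-1}\oplus\Z/k(\omega)\Z$ if
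$S(\omega)\neq\varnothing$, and $\Gamma_\omega=0$ otherwise.

\begin{The}
For every proper monomial ideal $I$ of $F$, and $n\ge3$, there is an
isomorphism
$$ Y(n,I)\cong\bigoplus_\omega\Gamma_\omega. $$
It takes $\eta(u,v)$ to the element of $\Gamma_\omega$ that counts the
essential blocks contained in $u$, where $\omega$ is the necklace of $uv$.
\end{The}

For monomial ideals $A,B$ and $I=A\circ B$, the quotient
$[E(n,A),E(n,B)]/E(n,F,I)$ is the subgroup spanned by the $\eta(u,v)$ with
$u\in A$, $v\in B$. So Theorem~2 computes it.

We turn to inclusions. Let $A_1,\ldots,A_r$ be symbols for ideals. For a
word $\sigma=i_1\ldots i_s$ put $A_\sigma=A_{i_1}\cdots A_{i_s}$, with
$A_\varnothing=R$. A \emph{level} is a finite, possibly empty, sum of such
products. An \emph{expression} is anything built from the groups $E(n,P)$,
where $P$ is a level, by forming joins and mutual commutators. Among the
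expressions are the relative groups $E(n,R,P)=[E(n,P),E(n,R)]$, the partially
relativised groups of \cite{VZ3}, and all their multiple commutators.

It is convenient to have an extra letter $0$, with $A_0=R$. For a word
$\sigma$ in $0,1,\ldots,r$ we write $\sigma\in P$ if the word of some
summand of $P$ can be obtained from $\sigma$ by deleting letters. In that
case $A_\sigma\subseteq P$ in every ring.

By Lemma~\ref{nf} below, for $n\ge4$ every expression has a
\emph{normal form}
\begin{equation}\label{H}
H=E(n,P)\cdot\prod_j\,[E(n,P_j),E(n,Q_j)].
\end{equation}
We always include $(P,P)$ among the pairs $(P_j,Q_j)$, which does not change
$H$. In turn, $H$ is a join of groups $E(n,A_\sigma)$ and
$[E(n,A_\sigma),E(n,A_\tau)]$ with $\sigma,\tau$ nonempty. So it suffices to
test these two types of groups for inclusion.

\begin{The}
Let $n\ge3$, let $H$ be as in \eqref{H}, and let $\sigma,\tau$ be nonempty
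words in $0,1,\ldots,r$.
\par\smallskip
$\bullet$ One has $E(n,A_\sigma)\le H$ for all rings and all ideals if and
only if $\sigma\in P+\sum_jP_j\circ Q_j$.
\par\smallskip
$\bullet$ Write $\sigma\tau$ around a circle. Join two gaps by a chord if,
for some $j$, one of the two arcs between them lies in $P_j$ and the other
in $Q_j$. Then $[E(n,A_\sigma),E(n,A_\tau)]\le H$ for all rings and all
ideals if and only if the two ends of $\sigma$ are connected by a path of
chords.
\par\smallskip\noindent
Consequently, for $n\ge4$ it is decidable whether an inclusion between two
expressions holds over all rings. The answer does not depend on $n$, and
every inclusion that holds follows from Theorems~A, B and~C.
\end{The}

Over commutative rings the order of letters is immaterial, and in the next
theorem $\sigma\in P$ is understood up to reordering. For
$T\subseteq M=\{1,\ldots,m\}$ let $1_T\in\Z^m$ be the characteristic vector.

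\begin{The}
Let $n$, $H$, $\sigma$, $\tau$ be as in Theorem~$3$, where $\sigma$ has length
$s$ and $\sigma\tau$ has length $m$. Call $T\subseteq M$ admissible if, for
some $j$, the letters of $\sigma\tau$ in the positions $T$ form a word in
$P_j$, and the other letters form a word in $Q_j$. Then
$[E(n,A_\sigma),E(n,A_\tau)]\le H$ for all commutative rings and all ideals
if and only if $1_{\{1,\ldots,s\}}$ lies in the subgroup $L\le\Z^m$ generated
by $1_M$ and the vectors $1_T$ with $T$ admissible.
\end{The}

The relations \eqref{r1} and \eqref{r2} are essentially those of
\cite{VZ1,VZ3}. What is new is their completeness. The closest earlier
results are the computation of stable birelative $\K_2$ by Guin-Wal\'ery and
Loday \cite{GL} and by Keune \cite{Keune}, and the description of the lattice
of the groups $[E(n,I^r),E(n,I^s)]$ in \cite{VZ3}. Decompositions over
necklaces are familiar from the cyclic homology of monomial algebras
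\cite{IZ} and from the $\K$-theory of square-zero extensions \cite{LM}. Our
proof uses weighted cyclic shifts to reduce Theorem~2 to the known order of
$\K_2(\Z[t]/(t^N))$.

We do not solve \cite[Problem~1]{VZ1} for an arbitrary individual ring.
Such a ring can have further relations of its own, see \S5.

In \S2 we establish the relations. Theorems~1 and~2 are proved in \S3, and
Theorems~3 and~4 in \S4. Finally, \S5 contains examples and open problems.

\section{Elementary commutators modulo an ideal}

The following lemma is a variant of \cite[Lemmas~3 and~5]{VZ1} and
\cite[Theorem~1]{VZ3}. We need it under the weaker hypothesis $ab,ba\in I$,
in place of $aRb,bRa\subseteq I$, so we include a proof.

\begin{lemma}\label{rel}
Let $I$ be an ideal of a ring $R$, let $n\ge3$, and put $G=E(n,R)/E(n,R,I)$.
If $ab,ba\in I$, then the class $\eta(a,b)$ of $y_{ij}(a,b)$ is central in $G$
and does not depend on $(i,j)$. Written additively, $\eta$ is additive in each
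argument wherever it is defined, vanishes for $a\in I$, and satisfies
$$ \eta(ab,c)+\eta(bc,a)+\eta(ca,b)=0\qquad\text{if } abc,\,bca,\,cab\in I. $$
\end{lemma}

\begin{proof}
The matrix $g=y_{ij}(a,b)$ differs from $e$ only in the $2\times2$ block in
rows and columns $i,j$, where it equals
$$ \begin{pmatrix}1+ab+abab&-aba\\ bab&1-ba\end{pmatrix}\equiv e\pmod I. $$
Hence for $h\ne i,j$ the commutator of $g$ with any of $t_{ih}(c)$, $t_{jh}(c)$,
$t_{hi}(c)$, $t_{hj}(c)$ is a product of two transvections with parameters
in $I$. These four types of transvections generate $E(n,R)$, so $g$ is central
in $G$. Additivity follows from centrality, and vanishing for $a\in I$ is
clear. From now on we compute in $G$.

Let $abc,bca,cab\in I$. Conjugating $t_{ij}(ab)=[t_{ih}(a),t_{hj}(b)]$ by
$t_{ji}(c)$, we get
$$ y_{ij}(ab,c)^{-1}\,t_{ij}(ab)=[pq,rs], $$
where $p=t_{jh}(ca)$, $q=t_{ih}(a)$, $r=t_{hi}(-bc)$, $s=t_{hj}(b)$.
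Here $[p,q]=[r,s]=1$ and $[p,r]=t_{ji}(-cabc)=1$. The commutators
$[p,s]=y_{jh}(ca,b)$ and $[q,r]=y_{hi}(bc,a)$ are central. Therefore $p$ and
$r$ commute with $[q,s]=t_{ij}(ab)$, and $[pq,rs]=[p,s][q,r][q,s]$. Thus
$$ y_{ij}(ab,c)\,y_{jh}(ca,b)\,y_{hi}(bc,a)=1. $$
Taking $b=1$ we get $y_{ij}(a,c)=y_{ih}(a,c)$, and taking $a=1$ we get
$y_{ij}(b,c)=y_{hj}(b,c)$. Since $n\ge3$, the class does not depend on
$(i,j)$, and the last display is the required relation.
\end{proof}

To show that such classes are nontrivial, we pass to the stable groups.
Let $C$ be a polynomial ring over $\Z$ in commuting variables, and let $J$ be
an ideal of $C$. The Steinberg group $\St(C/J)$ is the quotient of $\St(C)$ by
the normal closure of the generators $x_{ij}(a)$, $a\in J$. So there is an
epimorphism
\begin{equation}\label{st}
\St(C/J)\map E(C)/E(C,J),
\end{equation}
whose kernel is the image of $\K_2(C)$. By Quillen's theorem,
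$\K_2(C)=\K_2(\Z)$.

For a commutative ring $\Lambda$ and $a,b\in\Lambda$ with $1-ab$ invertible,
let $\langle a,b\rangle\in\K_2(\Lambda)$ be the Dennis--Stein symbol. These
symbols satisfy
\begin{equation}\label{ds}
\begin{gathered}
\langle a,b\rangle=-\langle b,a\rangle,\qquad
\langle a,b\rangle+\langle a,c\rangle=\langle a,b+c-abc\rangle,\\
\langle a,bc\rangle=\langle ab,c\rangle+\langle ac,b\rangle.
\end{gathered}
\end{equation}
If $ab=0$, then $\langle a,b\rangle=[x_{21}(-b),x_{12}(-a)]$, and \eqref{st}
takes this symbol to $-\eta(a,b)$. We use three known facts. For the first
two see \cite[III.5.11.1]{W}. The third is due to Geller and Roberts
\cite{GR}, see also \cite{AGH}.
\par\smallskip
(K1) If $\Lambda$ is local and not a field, then $\K_2(\Lambda)$ is the abelian
group generated by the symbols, subject only to the relations \eqref{ds}.
\par\smallskip
(K2) If $\mathfrak a$ is an ideal contained in the Jacobson radical of
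$\Lambda$, then the kernel of $\K_2(\Lambda)\to\K_2(\Lambda/\mathfrak a)$ is
generated by the symbols $\langle a,b\rangle$ with $a\in\mathfrak a$.
\par\smallskip
(K3) The group $\K_2(\Z[t]/(t^N))$ has order $2\cdot N!$.

\begin{lemma}\label{order}
Let $N\ge2$, and put $G_N=E(\Z[t])/E(\Z[t],(t^N))$. The element
$\varepsilon_N=\eta(t,t^{N-1})$ of $G_N$ has order exactly $N$, and
$\eta(t^\alpha,t^{N-\alpha})=\alpha\varepsilon_N$ for $0\le\alpha\le N$.
\end{lemma}

\begin{proof}
The formula follows from Lemma~\ref{rel} by induction on $\alpha$. For
$\alpha=N$ it gives $N\varepsilon_N=0$.

Let $\Lambda=\Z[t]/(t^N)$ and $\mathfrak a=\Z t^{N-1}$, and let $D$ be the
kernel of $\K_2(\Lambda)\to\K_2(\Lambda/\mathfrak a)$. By (K3) we have
$|D|\ge N$. We claim that $D$ is generated by $\delta=\langle t^{N-1},t\rangle$.

Since $\mathfrak a^2=0$, the symbol $\langle a,b\rangle$ is additive in
$a\in\mathfrak a$. Fix $a\in\mathfrak a$. Since $at=0$, the relations
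\eqref{ds} give
$$ \langle a,b+tc\rangle=\langle a,b\rangle+\langle a,tc\rangle
=\langle a,b\rangle+\langle ac,t\rangle\in\langle a,b\rangle+\Z\delta. $$
So modulo $\Z\delta$ the symbol $\langle a,b\rangle$ depends only on the
constant term of $b$. Since $\langle a,1\rangle=0$, we have
$$ \langle a,b\rangle=\langle a,b+1-ab\rangle\equiv\langle a,b+1\rangle
\pmod{\Z\delta}. $$
Thus $\langle a,b\rangle\in\Z\delta$ for all $b$, and the claim follows from (K2).

The map $\K_2(\Z)\to\K_2(\Lambda/\mathfrak a)$ is split injective, so $D$ meets
the kernel of \eqref{st} trivially. Hence the image $\varepsilon_N$ of $\delta$
has order $|D|\ge N$.
\end{proof}

\section{The proof of Theorems 1 and 2}

For $I=F$ Theorem~1 is trivial, so let $I\ne F$. Let $W$ be the abstract
abelian group with generators $\eta(u,v)$ and relations \eqref{r1}, \eqref{r2}.
By Lemma~\ref{rel}, the group $Y(n,I)$ is central and is a quotient of $W$.
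We construct an epimorphism $\varphi$ such that the composite
\begin{equation}\label{comp}
\bigoplus_\omega\Gamma_\omega\overset{\varphi}{\map}W\map Y(n,I)
\end{equation}
is injective. Then both maps are isomorphisms, which proves both theorems.

Let $\omega$ be the necklace of $p^k$, where $p=z_1\ldots z_l$ is not a proper
power. Thus $k=k(\omega)$, and $\omega$ has length $m=kl$. Extend $z_i$
periodically to all $i\in\Z$, and put
$$ z(s,s']=z_{s+1}\ldots z_{s'}. $$
The gap $s$, between $z_s$ and $z_{s+1}$, is null if $z(s,s+m]\in I$. The word
$z(s,s+m]$ determines $s$ modulo $l$.

\begin{lemma}\label{upper}
There is an epimorphism $\varphi:\bigoplus_\omega\Gamma_\omega\map W$ that takes
the basis vector of an essential block $u$, with complementary arc $v$, to
$\eta(u,v)$. For any generator $\eta(u,v)$, it takes the vector counting the
essential blocks in $u$ to $\eta(u,v)$.
\end{lemma}

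\begin{proof}
Relation \eqref{r2} with $w=1$ gives $\eta(u,v)=-\eta(v,u)$. For null gaps
$s\le s'\le s+m$ of $\omega$ put
$$ c(s,s')=\eta\big(z(s,s'],\,z(s',s+m]\big). $$
Every generator of $W$ has this form for some $\omega$. For null gaps
$s\le s'\le s''\le s+m$, relation \eqref{r2} reads
$$ c(s,s'')=c(s,s')+c(s',s''). $$
Hence $c(s,s')$ is the sum of the values of $c$ on the blocks between $s$ and
$s'$. These values are invariant under the shift by $l$. They vanish on
inessential blocks, by \eqref{r1} and antisymmetry. Their sum around the circle
is $c(s,s+m)=0$, and in this sum each orbit of essential blocks occurs $k$
times. The lemma follows.
\end{proof}

The next observation allows us to construct enough representations of $F/I$.

\begin{lemma}\label{count}
Let $z_i$ be a letter in an essential block of $\omega$. Then the complementary
arc $z(i,i+m-1]$ of this letter is not in $I$. If $z(s,s']\in I$, then the
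interval $(s,s']$ contains at least $k$ integers congruent to $i$ modulo $l$.
\end{lemma}

\begin{proof}
If $z(i,i+m-1]\in I$, then the gaps $i-1$ and $i$ are null. So $z_i$ is a block
by itself, and this block is inessential. This proves the first claim.

For the second, shift $i$ by a multiple of $l$ so that $i\le s<i+l$. If $(s,s']$
contains fewer than $k$ integers congruent to $i$, then $s'<i+m$. Then
$z(s,s']$ is a subword of $z(i,i+m-1]$, so it is not in $I$.
\end{proof}

\begin{lemma}\label{detect}
Let $S(\omega)\ne\varnothing$. Let $c_\beta$, $\beta\in S(\omega)$, be
nonnegative integers such that $N=k\sum c_\beta\ge2$. Then there is a
homomorphism $Y(n,I)\map G_N$ whose composite with \eqref{comp} vanishes on
$\Gamma_{\omega'}$ for all $\omega'\ne\omega$, and takes the basis vector
$\beta$ of $\Gamma_\omega$ to $c_\beta\varepsilon_N$.
\end{lemma}

\begin{proof}
Choose one letter in each essential block of $\omega$, periodically modulo $l$.
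Put $d_i=c_\beta$ if $z_i$ is the chosen letter in a block of the orbit $\beta$,
and $d_i=0$ otherwise. Write $d(s,s']=d_{s+1}+\ldots+d_{s'}$. Index the rows and
columns of $l\times l$ matrices by $\Z/l\Z$, and define a ring homomorphism
$$ \rho:F\map M(l,\Z[t]),\qquad
\rho(x)=\sum_{i\in\Z/l\Z,\ z_i=x}t^{d_i}e_{i-1,i}\quad(x\in X). $$
For a word $u$ of length $|u|$ one has
\begin{equation}\label{rho}
\rho(u)=\sum_{s\in\Z/l\Z,\ z(s,s+|u|]=u}t^{d(s,s+|u|]}\,e_{s,s+|u|}.
\end{equation}
If $u\in I$, then by Lemma~\ref{count} all the exponents here are at least $N$.
Thus $\rho(I)\subseteq t^NM(l,\Z[t])$.

Regard $n\times n$ matrices over $M(l,\Z[t])$ as $nl\times nl$ matrices over
$\Z[t]$. A block transvection is a product of ordinary transvections, whose
parameters are the entries of the block. So $\rho$ induces a homomorphism
$$ E(n,F)/E(n,F,I)\map G_N. $$

Let $u$ be an essential block of a necklace $\omega'$, with complementary arc
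$v$. We compute the image of $\eta(u,v)$. Let $U$ run over the summands of
$\rho(u)$ in \eqref{rho}, and $V$ over those of $\rho(v)$. Each nonzero product
$UV$ or $VU$ is a summand of $\rho(uv)$ or $\rho(vu)$, so it is divisible by
$t^N$. By Lemma~\ref{rel} for the ring $M(l,\Z[t])$, the image of $\eta(u,v)$
is the sum of the classes of the commutators $[t_{12}(U),t_{21}(V)]$.

Each of these is a commutator of two ordinary transvections of degree $nl$.
Unless they are in opposite positions, it is trivial or is a transvection with
parameter divisible by $t^N$, so it vanishes in $G_N$. They are in opposite
positions exactly when $UV\ne0$ and $VU\ne0$. This means that
$$ uv=z(s,s+|uv|],\qquad l\ \text{divides}\ |uv|, $$
where $s$ is the index of $U$, and $V$ has index $s+|u|$. In that case $\omega'$
is the necklace of $p^{k'}$ for some $k'$.

Since $uv\in I$, Lemma~\ref{count} gives $k'\ge k$. Suppose that $k'>k$. The
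complementary arc of any letter of $\omega'$ then has length at least $m+l-1$,
so it contains every rotation of $p^k$. One of these rotations lies in $I$.
This contradicts the first claim of Lemma~\ref{count} for $\omega'$. Hence the
image of $\eta(u,v)$ vanishes unless $\omega'=\omega$.

If $\omega'=\omega$, there is exactly one such $s$ modulo $l$. For a block $u$
in the orbit $\beta$ we then have $d(s,s+|u|]=c_\beta$ and $d(s,s+m]=N$. By
Lemma~\ref{order}, the image is
$\eta(t^{c_\beta},t^{N-c_\beta})=c_\beta\varepsilon_N$.
\end{proof}

Now take an element of the kernel of \eqref{comp}, and represent its component
in $\Gamma_\omega$ by integers $\gamma_\beta$, $\beta\in S(\omega)$. By
Lemmas~\ref{order} and~\ref{detect},
$$ \sum_\beta\gamma_\beta c_\beta\equiv0\pmod{k\textstyle\sum_\beta c_\beta} $$
for all nonnegative $c_\beta$ with $\sum c_\beta\ge2$. Taking $c_\beta=2$ and
all the other weights zero, we see that $k$ divides $\gamma_\beta$. For
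$\beta'\ne\beta$ take $c_\beta=q$, $c_{\beta'}=1$ and the other weights zero.
This gives $\gamma_{\beta'}\equiv\gamma_\beta\pmod{q+1}$ for every $q\ge1$, so
$\gamma_{\beta'}=\gamma_\beta$. Thus $(\gamma_\beta)$ is a multiple of
$(k,\ldots,k)$, and \eqref{comp} is injective. Theorems~1 and~2 are proved.

\section{The proof of Theorems 3 and 4}

For $H$ as in \eqref{H} put
$$ H_0=\prod_j\,[E(n,P_j),E(n,Q_j)],\qquad J=\sum_jP_j\circ Q_j. $$
By Theorem~A, the group $H_0$ is normal in $E(n,R)$, and
$$ E(n,R,J)\le H_0\le\GL(n,R,J),\qquad E(n,P+J)\le H\le\GL(n,R,P+J). $$
Moreover, $H_0/E(n,R,J)$ is generated by the classes $\eta(a,b)$ with $a\in P_j$,
$b\in Q_j$. Theorem~A also shows that $[E(n,A),E(n,B)]$ turns sums of ideals in
either argument into products of groups, because mutual commutators distribute
over products of normal subgroups.

\begin{lemma}\label{nf}
Every expression can be effectively rewritten in the form \eqref{H}. The
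resulting equality holds over all rings and for all $n\ge4$.
\end{lemma}

\begin{proof}
Let $H=E(n,P)H_0$ and $H'=E(n,P')H_0'$ be in normal form. Their join is
$E(n,P+P')H_0H_0'$. We claim that
$$ [H,H']=[E(n,P+J),E(n,P'+J')]. $$
The right hand side is clearly contained in the left. Conversely, $H$ lies in
$[E(n,P),E(n,R)]\cdot H_0$. This is a product of normal subgroups of the form
$[E(n,A),E(n,B)]$ with $A\circ B\subseteq P+J$. The same holds for $H'$. It
remains to apply Theorem~B to each pair of factors.
\end{proof}

\begin{lemma}\label{core}
Over any ring, if $[E(n,A),E(n,B)]\le H$, then $A\circ B\subseteq J$ and
$[E(n,A),E(n,B)]\le H_0$.
\end{lemma}

\begin{proof}
Since $(P,P)$ is one of the pairs, $H_0$ contains the commutator subgroup of
$E(n,P)$, and $P^2\subseteq J$. Hence every $g\in H$ can be written as
$$ g=\prod_{i\ne j}t_{ij}(p_{ij})\cdot g_0,\qquad p_{ij}\in P,\quad g_0\in H_0, $$
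and then $g\equiv e+\sum p_{ij}e_{ij}\pmod J$. It follows that the diagonal
entries of $g$ are congruent to $1$ modulo $J$, and that $H\cap\GL(n,R,J)=H_0$.

For $c\in A\circ B$ the matrix $t_{21}(1)t_{12}(c)t_{21}(-1)$ lies in $H$ and has
the diagonal entry $1-c$. So $A\circ B\subseteq J$, and
$[E(n,A),E(n,B)]\le H\cap\GL(n,R,J)=H_0$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
To a word $i_1\ldots i_m$ attach the free ring $F$ on $x_1,\ldots,x_m$, and call
$i_h$ the type of $x_h$. For $i\ge1$ let $A_i$ be generated by the letters of
type $i$. Then all levels become monomial ideals. A word in $x_1,\ldots,x_m$
lies in a level $Q$ exactly when its word of types does.

If $\sigma\in P+J$, then $E(n,A_\sigma)\le H$ over every ring. Conversely, this
inclusion over the free ring attached to $\sigma$ gives $x_1\ldots x_m\in P+J$.
This proves the first claim.

For two distinct gaps $g,g'$ on the circle, cutting it into arcs $\sigma',\tau'$,
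put $K(g,g')=[E(n,A_{\sigma'}),E(n,A_{\tau'})]$. If $g,g'$ are joined by a chord,
then $K(g,g')\le H$. For three distinct gaps Theorem~C says that
$$ K(g,g'')\le K(g,g')\,K(g',g''). $$
So a path of chords between the ends of $\sigma$ yields the required inclusion.

Conversely, suppose that the inclusion holds over the free ring attached to
$\sigma\tau$. If $J=F$, then the empty word lies in both $P_j$ and $Q_j$ for some
$j$, and any two gaps are joined by a chord. So let $J\ne F$. Put
$u=x_1\ldots x_s$ and $v=x_{s+1}\ldots x_m$, where $s$ is the length of $\sigma$.
By Lemma~\ref{core} we have $uv,vu\in J$, and in $Y(n,J)$ there is a relation
\begin{equation}\label{lin}
\eta(u,v)=\sum_\nu n_\nu\,\eta(u_\nu,v_\nu),\qquad n_\nu\in\Z.
\end{equation}
Here each $(u_\nu,v_\nu)$ is a pair of words lying in some $P_j\times Q_j$.

Let $\omega$ be the necklace of $uv$, so that $k(\omega)=1$. For a gap $g$ let
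$[g]$ be its connected component in the chord diagram. We claim that the two
ends of an inessential block lie in the same component. Indeed, its
complementary arc lies in $J$. So it splits as $w'w''$, where one factor lies in
some $P_j$ and the other in $Q_j$. These memberships persist when the block is
attached to $w'$ or to $w''$. So the gap between $w'$ and $w''$ is equal to, or is
joined by a chord to, each end of the block.

To an essential block running from $g$ to $g'$ assign the element $[g']-[g]$ of
the free abelian group on the components. By the claim, these elements sum to
zero around the circle. So we get a homomorphism on $\Gamma_\omega$. By
Theorem~2 it extends, by zero on the other summands, to $Y(n,J)$. If $u'v'$ is a
rotation of $uv$, and $u'$ runs from $g$ to $g'$, then $\eta(u',v')$ goes to
$[g']-[g]$. Every term on the right of \eqref{lin} therefore goes to zero. Hence
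the two ends of $u$ lie in the same component.

The last assertion of the theorem now follows from Lemma~\ref{nf}.
\end{proof}

\begin{proof}[Proof of Theorem 4]
Write $\sigma\tau=i_1\ldots i_m$ and $T_0=\{1,\ldots,s\}$. Suppose that
$1_{T_0}\in L$. Since $0<s<m$, there is at least one admissible set, and so
$A_\sigma A_\tau\subseteq J$. Let $R$ be commutative, let $a_h\in A_{i_h}$, and
put $a_T=\prod_{h\in T}a_h$. By Lemma~\ref{rel} for the ideal $J$, the class
$\eta(a_T,a_{M\setminus T})$ is additive on disjoint sets $T$. So the map
$1_T\mapsto\eta(a_T,a_{M\setminus T})$ extends to a homomorphism on $\Z^m$. It
kills $1_M$, and for admissible $T$ it takes $1_T$ into $H_0/E(n,R,J)$. Hence
$y_{12}(a_{T_0},a_{M\setminus T_0})\in H_0$. The inclusion follows from additivity
of $\eta$ and Theorem~A.

Conversely, suppose that the inclusion holds for $C=\Z[x_1,\ldots,x_m]$, where
$A_i$, $i\ge1$, is generated by the variables of type $i$. Put
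$$ D=\{h\in M\mid x_{M\setminus\{h\}}\in J\}. $$
For $h\in D$ there is an admissible set $T$ such that $h\notin T$ and
$T\cup\{h\}$ is also admissible. So $1_{\{h\}}\in L$. If $D=M$ we are done, so
let $D\ne M$.

By Lemma~\ref{core} we have $x_M\in J$. We also have a relation \eqref{lin}, now
among commutative monomials, with $u=x_{T_0}$ and $v=x_{M\setminus T_0}$. By
\eqref{st}, the same relation holds among the Dennis--Stein symbols in
$\K_2(C/J)$, modulo the image of $\K_2(\Z)$.

The ring $\Lambda=\Q[x_1,\ldots,x_m]/\big(J+(x_1,\ldots,x_m)^{m+1}\big)$ is local.
It is not a field, since $D\neq M$ and $m\ge2$. The assignment
$$ \langle a,b\rangle\mapsto\frac{da\wedge db}{1-ab}\in\Omega^2_{\Lambda/\Q} $$
respects the relations \eqref{ds}. By (K1) it defines a homomorphism on
$\K_2(\Lambda)$. This homomorphism kills the image of $\K_2(\Q)$, which is
generated by symbols with constant entries. Thus
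$$ du\wedge dv=\sum_\nu n_\nu\,du_\nu\wedge dv_\nu. $$

Take the component of multidegree $1_M$. For the polynomial ring this component
of $\Omega^2$ is $\bigwedge^2\Q^m$, with basis
$x_M\frac{dx_h}{x_h}\wedge\frac{dx_{h'}}{x_{h'}}$, $h<h'$. The form
$dx_T\wedge dx_{M\setminus T}$ corresponds to $1_T\wedge1_M$. On passing to
$\Lambda$ we factor out monomial multiples of the forms $x_T\,dx_{h'}\wedge dx_h$
and $dx_T\wedge dx_h$, where $x_T\in J$ and $h\notin T$. In both cases $h\in D$.
So the projection to $\bigwedge^2\Q^{M\setminus D}$ is well defined on this
component of $\Omega^2_{\Lambda/\Q}$.

The pairs $(u_\nu,v_\nu)$ of multidegree $1_M$ come from admissible sets.
Therefore there is $\lambda\in L$ such that $(1_{T_0}-\lambda)\wedge1_M$ projects
to zero. This means that the integer vector $1_{T_0}-\lambda$ is constant on
$M\setminus D$. Since $L$ contains $1_M$ and all $1_{\{h\}}$, $h\in D$, we get
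$1_{T_0}\in L$.
\end{proof}

\section{Further corollaries and final remarks}

In \cite{VZ1} it is shown that the stability maps for the mixed commutator
quotients are surjective over every ring. The answer in Theorem~2 does not
involve $n$, so in the universal case we also get injectivity.

\begin{corollary}
For monomial ideals $A,B$ of a free ring $F$, the stability maps between the
groups $[E(n,A),E(n,B)]/E(n,F,A\circ B)$, $n\ge3$, are isomorphisms.
\end{corollary}

Here are the two extreme cases of Theorem~2.
\par\smallskip
$\bullet$ Let $X=X_1\sqcup X_2\sqcup X_0$, and let $A$ and $B$ be generated by
$X_1$ and $X_2$. For $I=A\circ B$ one has $\Gamma_\omega\ne0$ only if $\omega$
contains exactly one letter from each of $X_1,X_2$. So the mixed commutator
quotient is free abelian, with basis $\eta(x_1c,x_2d)$, where $x_i\in X_i$ and
$c,d$ are words in $X_0$. Thus for two independent ideals the congruences in
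\cite[\S3]{VZ1} already suffice.
\par\smallskip
$\bullet$ Let $A$ be generated by all of $X$, and let $m\ge2$. Then
$$ [E(n,A),E(n,A^{m-1})]\big/E(n,F,A^m)\cong
\bigoplus_\omega\big(\Z^{m/k(\omega)-1}\oplus\Z/k(\omega)\Z\big), $$
where $\omega$ runs over the necklaces of length $m$. For $F=\Z[t]$ this group is
$\Z/m\Z$, and the image of $[E(n,A^r),E(n,A^{m-r})]$ in it is generated by $r$.
So over this single ring the groups $[E(n,A^r),E(n,A^{m-r})]$ are pairwise
distinct for distinct divisors $r$ of $m$. Compare \cite[Theorem~7]{VZ3}.
\par\smallskip

To illustrate Theorem~3, abbreviate $[E(n,A),E(n,B)]$ to $[A,B]$. Number the gaps
of the circular word $ABCD$ by $0,1,2,3$. The chords $01$, $13$, $32$ give
$$ [AB,CD]\le[A,BCD]\cdot[BC,DA]\cdot[C,DAB] $$
over every ring. If the middle factor is omitted, the level of the left hand
side is still contained in that of the right hand side. But the gaps $0$ and $2$
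become disconnected, so the inclusion fails. By Theorem~4 it fails even over
commutative rings.

Theorem~1 does not extend to every individual ring. Let $R=\Z[t]/(t^3)$,
$A=B=tR$ and $I=t^2R$. Then $y_{12}(t,t)$ is the diagonal matrix with entries
$1+t^2,1-t^2,1,\ldots,1$, which lies in $E(n,R,I)$ by the Whitehead lemma. The
relations of Lemma~\ref{rel} depend only on $R/I$, and by Lemma~\ref{order} they
do not force $\eta(t,t)=0$. So a presentation for an individual ring has to
involve more than the quotient $R/(A\circ B)$ and the images of $A$ and $B$ in it.

The differential forms used for Theorem~4 do not detect torsion.

\begin{problem}
Prove the analogue of Theorem~$1$ for monomial ideals of $\Z[x_1,\ldots,x_m]$.
\end{problem}

For the symplectic groups there are two root lengths, and the criterion of
Theorem~4 will presumably need to be modified.

\begin{problem}
Find the analogues of Theorems~$3$ and~$4$ for Bak's unitary groups and for
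Chevalley groups.
\end{problem}

\end{document}
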